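# A short proof of Gowers's infinite Ramsey theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solution of Banach's problem on homogeneous spaces rests on a Ramsey theorem of Gowers, whose general form says that analytic sets of block bases are weakly Ramsey. We give a short proof of this general form. It consists of two applications of one elementary diagonalization, and it needs no preliminary treatment of open sets, no auxiliary game and no passage to a countable space. We then deduce the Ramsey theorem for finite sequences and Gowers's dichotomy.

## 1. Introduction

This paper gives a new proof of the main theorem of [G2], which is Theorem 4.1 there and Theorem 2.1 below. That theorem grew out of Banach's question whether an infinite-dimensional Banach space isomorphic to each of its closed infinite-dimensional subspaces has to be isomorphic to $\ell_2$. Komorowski and Tomczak-Jaegermann [KTJ] settled the case of a space with an unconditional basis. Gowers and Maurey [GM] showed that such a space cannot be *hereditarily indecomposable*, a term which means that no subspace is a topological direct sum of two further subspaces. (Throughout, spaces are real or complex and infinite-dimensional, and subspaces are closed and infinite-dimensional.) The solution is therefore completed by the following dichotomy [G1], [G2].

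**Theorem 1.1** (Gowers). *A Banach space contains either an unconditional basic sequence or a hereditarily indecomposable subspace.*

The dichotomy has direct proofs, such as Maurey's [M], but the Ramsey theorem behind it has needed more work. The simplest earlier proofs known to us are those of Rosendal [R] and of Kanellopoulos and Tyros [KT]. Two things account for the length of these arguments and of the original one.

The first is approximation. In [G2] each diagonalization costs a new perturbation. The later proofs avoid this by moving to a countable setting, from which they then have to return. We leave the game and the subspaces alone. Instead we enlarge the target set once, so that membership depends only on which of certain small cells the terms of a sequence lie in.

The second is that the proofs come in layers. Open sets are treated first, then a statement about countable unions, and finally analytic sets, with new diagonalizations at each layer. We replace the layers by a single notion of acceptance, which refers both to the game and to the next digit of a witness for the analytic set. Any subspace that decides this notion turns out to satisfy the theorem. The analytic case then takes two diagonalizations, the number that [R] and [KT] use for open sets alone.

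The proof occupies §§2 and 3. The applications are in §4, and §5 says which ingredients come from earlier work.

## 2. Definitions and preliminary results

Let $X$ be a Banach space with a normalized basis $(e_n)$. For nonzero vectors, $x<y$ means that the support of $x$ ends before that of $y$ begins. A *block subspace* is the closed span of a sequence $x_1<x_2<\cdots$. Until §4, all subspaces are block subspaces.

We keep the conventions of [G2]. A *block* is a pair $(x,\lambda)$, where $x$ is a finitely supported unit vector and $\lambda\in[0,1]$. Blocks carry the metric
$$d\bigl((x,\lambda),(y,\mu)\bigr)=\|x-y\|+|\lambda-\mu|.$$
Support, order and membership of a subspace refer to the vector $x$, and we usually denote a block by a single letter. Let $\Sigma$ be the set of infinite increasing sequences of blocks, with the product topology. Let $\Sigma_f(Y)$ be the set of finite increasing sequences of blocks of $Y$, the empty sequence included.

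For $A\in\Sigma_f(X)$, write $|A|$ for its length and $m(A)$ for the last point of the support of its last term, with $m(\emptyset)=0$. Concatenation is written $AB$. Let $Y/A$ be the subspace of those vectors of $Y$ that are supported beyond $m(A)$. Let $[A;Y]$ be the set of sequences in $\Sigma$ that begin with $A$ and have all their other terms in $Y$. A set $\sigma\subset\Sigma$ is *large for* $[A;Y]$ if it meets $[A;Z]$ for every subspace $Z\subset Y$. When $A$ is empty we say *large for* $Y$.

The *game in $Y$* has two players, S and P, and its *positions* are finite increasing sequences of blocks. At each move S names a subspace $Z\subset Y$, and P lengthens the position by one block of $Z$. A set $\sigma$ is *strategically large for* $Y$ if P has a strategy which, starting from the empty position, always produces a sequence in $\sigma$. (It makes no difference whether P may remember the earlier moves of S. One can fix inductively, for each position that can arise, one history leading to it that extends the history fixed for the preceding position, and let P reply as if that were the true one.)

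Finally, let $\Delta=(\delta_i)$ be a sequence of positive numbers. Then $\sigma_\Delta$ denotes the set of $(x_i)\in\Sigma$ for which some $(y_i)\in\sigma$ satisfies $d(x_i,y_i)\le\delta_i$ for all $i$. We can now state the main theorem.

**Theorem 2.1** (Gowers). *If $\sigma\subset\Sigma$ is analytic and large for $X$, then for each positive sequence $\Delta$ there is a subspace $Y$ for which $\sigma_\Delta$ is strategically large.*

The relation $x<y$ says that $e_j^*(x)e_i^*(y)=0$ whenever $i\le j$. So $\Sigma$ is closed in $(S_X\times[0,1])^{\mathbb N}$, where $S_X$ is the unit sphere, and is therefore a Polish space. The only fact we need about analytic sets is that a nonempty one is a continuous image of $\mathbb N^{\mathbb N}$ [K, §14]. Here $\mathbb N=\{1,2,\dots\}$.

Fix $\Delta$. For each $k$, the blocks whose support ends at $k$ form a totally bounded set. Partition this set into finitely many *cells* of diameter at most $\min(\delta_1,\dots,\delta_k)$. Call two increasing sequences of blocks *similar* if they have the same length, finite or infinite, and corresponding terms lie in the same cell. The support of the $i$th term of such a sequence ends at $i$ or later, so we have the following two facts.

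1. The $i$th terms of similar sequences are within $\delta_i$ of each other.
2. Similar finite sequences have the same value of $m$, and for each $k$ the sequences with $m(A)=k$ fall into finitely many similarity classes.

The second fact allows us to diagonalize without making any error.

**Lemma 2.2.** *Let $W$ be a subspace. For each $A\in\Sigma_f(W)$ let $\Pi_A$ be a collection of subspaces of $W$, and suppose that*

*(i) every subspace of $W$ contains a member of $\Pi_A$;*

*(ii) every subspace of a member of $\Pi_A$ belongs to $\Pi_A$;*

*(iii) $\Pi_A=\Pi_B$ when $A$ and $B$ are similar.*

*Then there is a subspace $Y\subset W$ such that $Y/A\in\Pi_A$ for every $A\in\Sigma_f(Y)$.*

*Proof.* Choose $W_0\in\Pi_\emptyset$ and put $k_0=0$. Given $W_{n-1}$, pick a finitely supported unit vector $y_n\in W_{n-1}$, and let its support end at $k_n$. By (iii), there are only finitely many different collections $\Pi_A$ with $m(A)=k_n$. By (i) and (ii), some subspace $W_n\subset W_{n-1}$ supported beyond $k_n$ belongs to all of them.

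Let $Y$ be spanned by $y_1,y_2,\dots$. If $A\in\Sigma_f(Y)$, then $m(A)=k_n$ for some $n\ge0$. Thus $Y/A$ is spanned by $y_{n+1},y_{n+2},\dots$ and lies in $W_n$, so it belongs to $\Pi_A$. ∎

## 3. The proof for analytic sets

Let $\sigma$ be as in Theorem 2.1, and let $f:\mathbb N^{\mathbb N}\to\Sigma$ be a continuous map with image $\sigma$. For a finite sequence $s$ of positive integers, let $\sigma_s$ be the set of sequences in $\Sigma$ that are *similar to* $f(\alpha)$ for some $\alpha$ beginning with $s$. Each $\sigma_s$ is closed under similarity, and
$$\sigma\subset\sigma_\emptyset,\qquad \sigma_s=\bigcup_{n=1}^\infty\sigma_{sn},$$
where $sn$ denotes $s$ followed by $n$. Say that $s$ *fits* $A$ if the sum of the terms of $s$ is at most $|A|$. Only finitely many $s$ fit a given $A$.

**Definition.** A subspace $Y$ *accepts* $(A,s)$ if P, playing in $Y$ from the position $A$, can be sure of reaching after finitely many moves, *possibly none*, a position $A'$ such that
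$$\text{for some } n,\quad sn\text{ fits }A'\ \text{ and }\ \sigma_{sn}\text{ is large for }[A';Y].$$
It *rejects* $(A,s)$ if none of its subspaces accepts $(A,s)$.

Acceptance and rejection both pass to subspaces. Neither changes if $A$ is replaced by a similar sequence, since the same continuations are available and each $\sigma_{sn}$ is closed under similarity. Neither changes if $Y$ is replaced by $Y/A$, since for both the game and largeness a subspace $Z$ matters only through $Z/A$.

Let $\Pi_A$ consist of the subspaces that, for each $s$ fitting $A$, either accept or reject $(A,s)$. Condition (i) of Lemma 2.2 follows from the definition of rejection, applied once for each such $s$. We have just checked (ii) and (iii). The lemma therefore gives a subspace $Y$ such that

$$Y\text{ accepts or rejects }(A,s)\text{ whenever }A\in\Sigma_f(Y)\text{ and }s\text{ fits }A.\tag{$*$}$$

We fix this $Y$ and show that it satisfies the theorem.

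**Lemma 3.1.** *Let $A\in\Sigma_f(Y)$ and let $s$ fit $A$. If $\sigma_s$ is large for $[A;Y]$, then $Y$ accepts $(A,s)$.*

*Proof.* Suppose that $Y$ does not accept $(A,s)$. Call a sequence $B\in\Sigma_f(Y/A)$ *bad* if $Y$ rejects $(AB,s)$. By $(*)$, the empty sequence is bad, and $Y$ accepts $(AB,s)$ whenever $B$ is not bad.

If $B$ is not bad, let $\Pi_B$ consist of all subspaces of $Y/A$. If $B$ is bad, let $\Pi_B$ consist of the subspaces $Z\subset Y/A$ such that

(a) $Bz$ is bad for every block $z$ of $Z/B$;

(b) $\sigma_{sn}\cap[AB;Z]=\emptyset$ for every $n$ such that $sn$ fits $AB$.

Conditions (ii) and (iii) of Lemma 2.2 hold as before. To check (i), let $B$ be bad and let $V$ be a subspace of $Y/A$.

Suppose that no subspace of $V$ satisfies (a). Then, whichever subspace of $V$ is named by S at the position $AB$, P can reply with a block $z$ such that $Bz$ is not bad. Now $Y$ accepts $(ABz,s)$, hence so does $V$, and P can continue with the corresponding strategy. This shows that $V$ accepts $(AB,s)$, although $B$ is bad. So some subspace of $V$ satisfies (a).

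Next let $sn$ fit $AB$. There is no subspace $V'\subset Y$ such that $\sigma_{sn}$ is large for $[AB;V']$, since such a $V'$ would accept $(AB,s)$ with no moves at all. Shrinking our subspace once for each of the finitely many relevant $n$, we obtain (b) as well.

Lemma 2.2 now gives $Z\subset Y/A$ with $Z/B\in\Pi_B$ for every $B\in\Sigma_f(Z)$. By (a) and induction on length, every $B\in\Sigma_f(Z)$ is bad. But $\sigma_s$ is large for $[A;Y]$, so some $\mathbf x\in[A;Z]$ lies in $\sigma_s$, and hence in $\sigma_{sn}$ for some $n$. Take an initial segment $AB$ of $\mathbf x$ long enough for $sn$ to fit it. Then $\mathbf x\in\sigma_{sn}\cap[AB;Z/B]$, which contradicts (b). ∎

*Proof of Theorem 2.1.* P plays in $Y$ in rounds. At the end of round $j$ there will be a position $A_j$ and a sequence $s_j=(n_1,\dots,n_j)$ such that $s_j$ fits $A_j$ and $\sigma_{s_j}$ is large for $[A_j;Y]$. This holds for $j=0$, with both sequences empty, because $\sigma$ is large. If it holds for $j$, then $Y$ accepts $(A_j,s_j)$ by Lemma 3.1. That is precisely the statement that P can complete round $j+1$.

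Since $|A_j|\ge j$, the $A_j$ are longer and longer initial segments of the outcome $(x_i)$. Put $\alpha=(n_1,n_2,\dots)$. For each $j$, some member of $\sigma_{s_j}$ begins with $A_j$. It is similar to $f(\alpha_j)$ for some $\alpha_j$ beginning with $s_j$, so
$$d\bigl(x_i,f(\alpha_j)_i\bigr)\le\delta_i\qquad(i\le j).$$
Now $\alpha_j\to\alpha$ and $f$ is continuous. Hence $d(x_i,f(\alpha)_i)\le\delta_i$ for every $i$, and $(x_i)\in\sigma_\Delta$. ∎

## 4. Applications

For completeness we derive the two results of [G2] that are used for Banach's problem. These deductions are standard. The first result is Theorem 2.1 of that paper, in which P plays nonzero vectors of the unit ball.

**Corollary 4.1.** *Let $\rho$ be any set of finite increasing sequences of nonzero vectors in the unit ball of $X$, and suppose that every block subspace contains a member of $\rho$. Then for each positive sequence $\Delta$ there is a block subspace in which P can be sure of reaching a position $(u_1,\dots,u_n)$ such that, for some $(v_1,\dots,v_n)\in\rho$, we have $\|u_i-v_i\|\le\delta_i$ for all $i\le n$.*

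*Proof.* We may assume that every $\delta_i\le1$. Let $\sigma$ consist of the sequences $((x_i,\lambda_i))\in\Sigma$ for which some $(v_1,\dots,v_n)\in\rho$ satisfies $\|\lambda_ix_i-v_i\|<\delta_i/3$ for $i\le n$. This set is open and large. By Theorem 2.1, P has a winning strategy for $\sigma_{\Delta/3}$ in some block subspace. Let P follow it, but play the vector $\max(\lambda_i,\delta_i/3)\,x_i$ in place of the block $(x_i,\lambda_i)$. Since $\|\lambda x-\mu y\|\le d((x,\lambda),(y,\mu))$, the three errors in the $i$th term add up to at most $\delta_i$. ∎

For the dichotomy we use three classical facts [LT, §§1.a, 1.c].

- Every Banach space contains a basic sequence.
- If $(x_i)$ is a normalized basic sequence with basis constant at most $K$ and $\sum\|x_i-y_i\|<1/(2K)$, then $(y_i)$ is a basic sequence equivalent to $(x_i)$.
- A basic sequence is unconditional if and only if changes of sign act on its span with uniformly bounded norm.

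*Proof of Theorem 1.1.* Suppose that $X$ contains no unconditional basic sequence. We may assume that $X$ has a normalized basis, with basis constant $K$. Let $\sigma$ consist of the sequences $((x_i,\lambda_i))\in\Sigma$ such that for every $C\in\mathbb N$ some finitely nonzero sequence of scalars satisfies
$$\Bigl\|\sum a_ix_i\Bigr\|>C\,\Bigl\|\sum(-1)^ia_ix_i\Bigr\|.$$
This is a $G_\delta$ set, so it is analytic.

It is also large. Indeed, for every $C$, every block subspace contains, arbitrarily far out, vectors $w_1<\dots<w_r$ with $\|\sum w_i\|>C\|\sum\varepsilon_iw_i\|$ for some signs $\varepsilon_i$. By adding together neighbours that have the same sign, we can make the signs alternate. Concatenating such sequences for $C=1,2,\dots$ and normalizing gives a member of $\sigma$.

Choose $\Delta$ with $\sum\delta_i<1/(2K)$. Membership of $\sigma$ is preserved by equivalence of basic sequences, so $\sigma_\Delta=\sigma$. By Theorem 2.1, $\sigma$ is strategically large for some block subspace $Y$. If S alternates between two block subspaces $U,V\subset Y$, the outcome shows that

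$$\text{for every }C\text{ there are }u\in U\text{ and }v\in V\text{ with }\|u+v\|>C\|u-v\|.\tag{$**$}$$

Suppose now that two arbitrary subspaces $U_0,V_0\subset Y$ form a topological direct sum. Then there is $M$ such that $\|u\|+\|v\|\le M\|u-v\|$ for $u\in U_0$ and $v\in V_0$. Put $\eta=1/(2M+2)$.

The space $U_0$ contains unit vectors with any given finite number of coordinates, in the basis of $Y$, equal to zero. Truncating and normalizing such vectors, we find unit vectors $u_1<u_2<\cdots$ in $Y$ with $\operatorname{dist}(u_i,U_0)<2^{-i}\eta/(2K)$. Every $u$ in their closed span $U$ has coefficients of modulus at most $2K\|u\|$, and so is within $\eta\|u\|$ of $U_0$. Obtain $V$ from $V_0$ in the same way. For $u\in U$ and $v\in V$ we then have
$$(1-\eta)(\|u\|+\|v\|)\le M\|u-v\|+M\eta(\|u\|+\|v\|).$$
This gives $\|u+v\|\le2M\|u-v\|$, contrary to $(**)$. So $Y$ is hereditarily indecomposable. ∎

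## 5. Relation to earlier proofs

Several ingredients above are inherited. The method of accepting and rejecting is due to Galvin and Prikry [GP]. From [G2] come the decomposition of $\sigma$ along finite sequences of integers, the device of tying the size of $s$ to the length of the position, and the play in rounds with its final appeal to continuity. Lemma 2.2 is an exact version of the diagonalization principle of that paper. The argument for (a) in Lemma 3.1, in which a strategy takes the place of a pigeonhole principle, appears in the treatment of open sets in [G2], [R] and [KT]. Nets with finitely many points for each support are used in [R] and [KT]. For other approaches to the theorem see [ADK], [AT], [BLA], [L] and [dR].

Rosendal's proof [R] takes place over a countable field and involves a second game, the infinite asymptotic game. It uses two diagonalizations for open sets. A third is used for countable unions, where infinitely many strategies must be combined, and a fourth for analytic sets. A further theorem then converts a strategy in the asymptotic game into a subspace. This route also yields an exact dichotomy over countable fields, which we do not reprove.

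The argument of Kanellopoulos and Tyros [KT] is the closest to ours. They restrict the game to a net and apply a diagonalization lemma four times: twice for open sets, once to make each piece of the analytic set either large or empty, and once to diagonalize over the open case. They then construct a net with a special covering property and transfer strategies from it to the space.

What we believe to be new is the way these steps are removed. Because the sets $\sigma_s$ are closed under similarity, only finitely many requirements arise at each stage even though P plays arbitrary blocks, so there is nothing to transfer. Because largeness of $\sigma_{sn}$ is the case of acceptance in which no moves are made, the single property $(*)$ controls both the game and the pieces of $\sigma$. This is why Lemma 3.1 can do the work of the open case and of the lemmas on countable unions at the same time.
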